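\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sdp}{\mathrm{sdp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The Approximation Threshold of Deterministic Auctions\\ with Correlated Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The revenue-maximizing deterministic auction of one item to bidders with correlated valuations is known to be approximable within $0.622$ and hard to approximate beyond $63/64$. We close this gap up to an arbitrarily small perturbation of the input. The threshold is the integrality ratio $\rho$ of a semidefinite program. For any number of bidders, ratio $\rho-\eps$ is achievable in polynomial time on every prior whose values have been slightly perturbed at random. It is also achievable on every unperturbed prior, against all auctions with any fixed bid increment. Ratio $\rho+\eps$ is Unique-Games-hard, even in these two settings. Each fixed number $n\ge3$ of bidders likewise has its own sharp threshold.
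\end{abstract}

\section{Introduction}

Myerson~\cite{Mye} found the optimal way to sell an item to bidders with independent valuations. Correlation changes the problem completely. If losers may be charged, the seller can typically extract the entire surplus~\cite{CM}. If the auction must be deterministic, and both incentive compatible and individually rational ex post, then designing it is a hard combinatorial problem. Papadimitriou and Pierrakos~\cite{PP} solved this problem for two bidders and proved that for three it is NP-hard to approximate beyond $1999/2000$. They asked for the gap between algorithms and hardness to be closed. Dobzinski, Fu and Kleinberg~\cite{DFK} posed the same question.

The gap has remained wide. Ronen's lookahead auction~\cite{Ron} earns half of the optimum. The 2-lookahead auction earns $3/5$~\cite{DFK}, and in fact $\sqrt e/(1+\sqrt e)\approx0.622$~\cite{CHLW}. Caragiannis, Kaklamanis and Kyropoulou~\cite{CKK} improved the hardness to $63/64$. Looking ahead to more bidders helps randomized auctions, which reach $e/(e+1)$~\cite{CHLW,DU}. For deterministic auctions it leads straight back to the hard problem.

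In this paper we give an algorithm and a hardness result that meet. We define a semidefinite relaxation of auction design and let $\rho$ be its integrality ratio. For every $\eps>0$ we prove the following.
\begin{itemize}
\item Fix any $\sigma>0$, take any prior with values at most $1/2$, and add independent noise from $[0,\sigma]$ to each of its values. A polynomial-time algorithm finds a deterministic auction that earns, in expectation over the noise, a $\rho-\eps$ fraction of the optimal deterministic revenue (Theorem~\ref{thm:smooth}).
\item Fix any $\delta>0$. On every prior, with no noise and no bound on the values, a polynomial-time algorithm earns a $\rho-\eps$ fraction of the revenue of the best auction whose prices are powers of $1+\delta$ (Theorem~\ref{thm:grid}).
\item Ratio $\rho+\eps$ is Unique-Games-hard. This holds for the original problem, and also in both settings above once $\sigma$ and $\delta$ are small enough constants (Theorem~\ref{thm:hard}).
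\end{itemize}
The number of bidders is part of the input, and the auctions produced are exactly truthful. For each fixed number $n\ge3$ of bidders the same statements hold with a constant $\rho_n$. A proof of Khot's Unique Games Conjecture~\cite{Khot} has recently been announced~\cite{UGT}; given that result, our hardness is NP-hardness.

Two limitations should be stated at once. We do not prove that $\rho$ is achievable against the unrestricted optimum on unperturbed priors. We also have no closed form for $\rho$. We show that $\rho\le e/(e+1)\approx0.731$, and under the hardness assumptions~\cite{CHLW} implies $\rho\ge0.622$.

Our starting point is the geometric view of~\cite{PP}: an auction separates any two bidders by a staircase, one for each setting of the other bids. Treating the staircases as variables gives a constraint satisfaction problem, but three things keep the general theory of such problems from applying. First, the arity is unbounded. We remove all but a constant number of bidders and show that the revenue available from the rest creates no new integrality gap (Lemma~\ref{lem:weak}). Second, the payoffs are not arbitrary, since they must be the revenue curves of a single joint distribution. We keep the relaxation exactly consistent along each line of the prior, so that these curves survive every transformation. Third, the instance is not arbitrary either: each variable sees all bids but two, as in a number-on-the-forehead game. We use secret sharing to embed every abstract instance in such a game, with almost no change in its optimum (Lemma~\ref{lem:real}).

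The work closest to ours in method is Raghavendra's theorem~\cite{Rag} that semidefinite programming is optimal for constraint satisfaction, together with the rounding scheme of Raghavendra and Steurer~\cite{RS}. Lemmas~\ref{lem:ug} and~\ref{lem:fold} adapt their arguments. The random pivot in Lemma~\ref{lem:core} comes from~\cite{DFK}. The role of a weak bidder, and the distribution in Proposition~\ref{prop:e}, come from Dobzinski and Uziely~\cite{DU}. Secret sharing that resists number-on-the-forehead protocols was developed by Kumar, Meka and Sahai~\cite{KMS} from the bounds of Babai, Nisan and Szegedy~\cite{BNS}. Our noise model follows smoothed analysis~\cite{ST}, which was applied to multi-item auctions in~\cite{PSW}.

\section{Preliminaries}

There are $n\ge2$ bidders. A \emph{prior} $\phi$ is an explicit list of valuation profiles with positive rational coordinates, together with their probabilities. Inside proofs we also allow dummy bidders of value zero. We write $v_{(r)}$ for the $r$-th highest coordinate of $v$, with ties broken by index and $v_{(r)}=0$ for $r>n$.

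A deterministic auction is ex post incentive compatible and individually rational, with no positive transfers, exactly when its allocation is monotone and the only payment is the winner's threshold bid~\cite{Mye}. Let $X_i$ be the set of values that bidder $i$ takes in $\phi$. Raising each threshold to the least winning value in $X_i$ loses nothing. We therefore take an \emph{auction} to be a family of prices $t_i(v_{-i})\in[0,\infty]$ such that at each $v\in\prod_iX_i$ at most one bidder has $v_i\ge t_i(v_{-i})$. That bidder wins and pays her price. Setting $t_i=\infty$ outside $\prod_{j\ne i}X_j$ extends the auction to all bids.

Let $\OPT(\phi)$ be the optimal expected revenue. The second-price auction shows that $\E[v_{(2)}]\le\OPT$. The lookahead auction is computable in polynomial time and earns at least $\OPT/2$~\cite{Ron}.

\begin{defn}
A {\bf $V$-auction} is an auction whose finite prices lie in the set $V$. We write $\OPT_\delta(\phi)$ for the optimal revenue when $V$ consists of the integer powers of $1+\delta$.
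\end{defn}

\begin{defn}
Let $\phi$ be supported in $(0,1/2]^n$ and let $\sigma\le1/2$. A {\bf $\sigma$-perturbation} of $\phi$ raises each $a\in X_i$ by some amount $\theta_{i,a}\in[0,\sigma]$, keeping distinct values of a bidder distinct. In a {\bf random} $\sigma$-perturbation the $\theta_{i,a}$ are independent and uniform.
\end{defn}

The algorithm is given the perturbed prior. As usual, we ignore the rounding of the $\theta_{i,a}$ to polynomially many bits. The parameters $\eps,\delta,\sigma$ are constants throughout.

\section{The Geometry of the Relaxation}

Fix a finite set $V\subset[0,1]$ of \emph{levels}. Consider two bidders $i,j$, with all other bids held fixed.

\begin{defn}
A {\bf staircase} splits $V\times V$ into a part for $i$ and a part for $j$, so that a cell stays in a bidder's part when her coordinate rises or the other coordinate falls. The set of staircases is $\Sigma$.
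\end{defn}

An \emph{offer} to $i$ is a cell $(p,b)$, meaning price $p$ when $j$ bids $b$. An offer to $j$ is likewise a cell $(a,p')$. The two \emph{cross} if $p\le a$ and $p'\le b$, that is, if both bidders would win at $(a,b)$.

\begin{lem}\label{lem:stair}
A set of offers contains no crossing if and only if some staircase puts every offer in the part of the bidder to whom it is made.
\end{lem}
\begin{proof}
A crossing would put $(a,b)$ in both parts. If there is none, give $i$ all cells $(a,b')$ with $a\ge p$ and $b'\le b$ for some offer $(p,b)$ to $i$, and give $j$ the rest.
\end{proof}

We need an abstraction of a prior in which lines and planes have arbitrary names.

\begin{defn}
An {\bf arrangement} $\A$ with $k$ bidders is a finite set $\Omega$ of {\bf points} with positive rational weights $w$ of total at most one. Each point $\omega$ has a value vector $v\in V^k$, a {\bf line} $\ell_i(\omega)$ for each bidder $i$, and a {\bf plane} $P_{ij}(\omega)$ for each pair $\{i,j\}$. The line $\ell_i$ determines $i$, $v_{-i}$, and the planes $P_{ij}$ for all $j$. The plane $P_{ij}$ determines $\{i,j\}$ and $v_{-ij}$.
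\end{defn}

A \emph{labelling} $\Lambda$ assigns a staircase to every plane. A price $p\in V$ is \emph{permitted} on a line $\ell$ of bidder $i$ if, for every $j\neq i$, the staircase of $P_{ij}$ gives the cell $(p,v_j)$ to $i$. The price $\infty$ is always permitted and earns zero. At any point, at most one bidder can afford a permitted price. Let $w(\ell,p)$ be the weight of the points of $\ell$ with $v_i\ge p$, and set
\[
R_\ell(\Lambda)=\max_{p\text{ permitted}}p\cdot w(\ell,p),\qquad \opt(\A)=\max_\Lambda\sum_\ell R_\ell(\Lambda).
\]
The value of a labelling can also be written as a sum over points:
\begin{equation}\label{eq:phi}
\sum_\ell R_\ell(\Lambda)=\sum_\omega w(\omega)\Phi_\omega(\Lambda),\qquad
\Phi_\omega(\Lambda)=\sum_i\frac{R_{\ell_i(\omega)}(\Lambda)}{w(\ell_i(\omega))}\in[0,k].
\end{equation}
Here $\Phi_\omega$ depends only on the labels of the planes of $\omega$. A prior is itself an arrangement, with $\ell_i=(i,v_{-i})$, $P_{ij}=(\{i,j\},v_{-ij})$, and $V$ the set of all its values. For this arrangement $\opt=\OPT$, by Lemma~\ref{lem:stair}.

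\begin{defn}
A {\bf relaxed solution} gives each point $\omega$ a distribution $\mu_\omega$ over labellings of its planes, subject to two conditions.
\begin{enumerate}
\item[(S1)] All points of a line $\ell$ induce the same distribution $\mu_\ell$ on the planes of $\ell$.
\item[(S2)] All points of a plane $P$ induce the same distribution $\nu_P$ on its label. Moreover, there are vectors $b_{P,s}$, for $s\in\Sigma$, such that for any planes $P,P'$ of a point $\omega$, equal or not,
\[\langle b_{P,s},b_{P',s'}\rangle=\mathrm{Cov}_{\mu_\omega}\big(\mathbf 1[\Lambda_P=s],\mathbf 1[\Lambda_{P'}=s']\big).\]
\end{enumerate}
We let $\sdp(\A)$ be the maximum of $\sum_\ell\E_{\mu_\ell}R_\ell$ over relaxed solutions.
\end{defn}

Condition (S2) says that the first and second moments of the labels extend to a positive semidefinite matrix, so this is a semidefinite program. Independent uniform labels give a point in the relative interior of its feasible region. Hence rational solutions come arbitrarily close to the optimum, and for fixed $k$ and $V$ they can be found in polynomial time.

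\begin{defn}
For $n\ge3$, let $\rho_n$ be the infimum of $\opt(\A)/\sdp(\A)$ over all $V$ and all $n$-bidder arrangements with $\sdp(\A)>0$. Let $\rho=\inf_n\rho_n$.
\end{defn}

\section{Many Bidders: The Bounded Case}

In this section the values lie in $[0,1]$ and the prices of the benchmark lie in a fixed finite set.

\paragraph{General Plan.} We keep the $k$ highest bidders and replace the others by a constant $c$. The optimal auction might collect $c$ from a low bidder whenever no high bidder wins, and our relaxation allows this. An efficient auction can do less: it can reserve one low bidder and sell to him when all high bids fall below certain floors. We first show that these two quantities are within the factor $\rho$. We then round the relaxation and build the auction.

\subsection{The weak bidders}

\begin{defn}
Let $c\in V$. Define $R^c_\ell(\Lambda)$ like $R_\ell(\Lambda)$, but with objective $(p-c)\,w(\ell,p)$. Let $\sdp^c(\A)$ be the maximum of $c\,w(\Omega)+\sum_\ell\E_{\mu_\ell}R^c_\ell$ over relaxed solutions.

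A {\bf floor} is a family of functions $\tau_i:V^{k-1}\to V\cup\{\infty\}$. The value of a labelling together with a floor is
\[
\sum_\ell\max\{p\,w(\ell,p): p\text{ permitted},\ p\ge\tau_i(v_{-i})\}\;+\;c\cdot w\{\omega: v_i<\tau_i(v_{-i})\text{ for all }i\},
\]
where in the sum $i$ is the bidder of $\ell$. The maximum of this value is $\opt^c(\A)$.
\end{defn}

\begin{lem}\label{lem:weak}
For every arrangement with $k\ge1$ bidders, $\opt^c(\A)\ge\rho\cdot\sdp^c(\A)$.
\end{lem}
\begin{proof}
Fix a rational relaxed solution, with objective $Z$ in the program for $\sdp^c$, and fix $\eta>0$. We add $M$ \emph{weak} bidders, each of value $c$ at every point, to obtain an arrangement $\A'$ with
\[\sdp(\A')\ge(1-\eta)Z\qquad\text{and}\qquad\opt(\A')\le\opt^c(\A).\]
The lemma then follows from the definition of $\rho$. Below, $i$ is an old bidder and $j,j'$ are weak.

\emph{The local distributions.} The plane $\{i,j\}$ will be labelled by a threshold $\tau_{ij}\in V\cup\{\infty\}$. It stands for the staircase that gives $i$ exactly the cells where her value is at least $\tau_{ij}$. Let $\nu$ be the distribution on $V\cup\{\infty\}$ that puts a small rational mass $q$ on each element other than $\min V$, and the rest on $\min V$.

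At a point $\omega$, draw the old labels $\Lambda$ from $\mu_\omega$. Let $p_i$ be a price attaining $R^c_{\ell_i}(\Lambda)$, chosen as a function of the line and its labels. Independently for each $i$, draw $T_i\sim\nu$.
\begin{itemize}
\item If $T_i>p_i$, set $\tau_{ij}=T_i$ for all $j$.
\item Otherwise draw the $\tau_{ij}$ independently from $\nu$ conditioned on being at most $p_i$.
\end{itemize}
Each single $\tau_{ij}$ has law $\nu$, even given $\Lambda$ and the thresholds of the other old bidders.

Call $j$ \emph{good} if $\tau_{ij}=p_i$ for all $i$. If there are two good bidders, order the weak bidders with one of them first and the other last. If not, take any order. Reverse the order with probability $1/2$, and give each plane $\{j,j'\}$ entirely to the earlier bidder. Each such label is then a fair coin, even given $\Lambda$ and all the thresholds.

We have $T_i\le p_i$ for all $i$ with probability at least $1-k|V|q$. In that case each $j$ is independently good with probability at least $q^k$. So for small $q$ and large $M$, and given any $\Lambda$, the following holds with probability at least $1-\eta$: every $p_i$ is permitted, and the first weak bidder is good. That bidder is permitted the price $c$ whenever $v_i<p_i$ for all $i$.

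\emph{The names.} Let $D$ be a common denominator of all the probabilities involved. For each $i$, write the joint law of $(\tau_{ij})_j$ as a table with one row per $j$ and $D$ equally likely columns. This law depends only on $\ell_i(\omega)$. Write the joint law of the labels of the planes $\{j,j'\}$ as one further table, with one row per pair. Permute the columns of each of the $k+1$ tables independently and uniformly.

A point of $\A'$ is $\omega$ together with the permuted tables. Its weight is $w(\omega)$ times their probability, and its local distribution is the one described above for $\omega$. Old planes keep their names. A new plane is named by its pair, the values of the other bidders, and its row. The line of $i$ is $\ell_i(\omega)$ together with the $i$-th table. Each line of a weak bidder consists of a single point.

Condition (S1) holds by construction. For (S2), give a new plane with row $x$ the vectors
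\[b_{P,s}=D^{-1/2}\big(\mathbf 1[x(d)=s]-\nu_P(s)\big)_{d\le D}.\]
We use a separate copy of $\mathbb R^D$ for each of the $k+1$ tables, orthogonal to the old vectors. Within a table the inner products equal the covariances. All other covariances involving a new plane vanish, by the two independence statements above.

At most one $i$ has $v_i\ge p_i$ at any point. Hence
\[
\sdp(\A')\ge(1-\eta)\sum_\omega w(\omega)\,\E\Big[c+\sum_i(p_i-c)\mathbf 1[v_i\ge p_i]\Big]=(1-\eta)Z.
\]

\emph{The optimum of $\A'$.} Take any labelling of $\A'$. Now let $\tau_{ij}$ denote the least level $a$ such that the staircase of $\{i,j\}$ gives $(a,c)$ to $i$, or $\infty$ if there is none. The row of this plane is uniform among strings with frequencies $\nu$, whatever $\omega$ is. Therefore
\[G_i(a)=\max_j\Pr[\tau_{ij}>a\mid\omega]\]
depends on $\omega$ only through $v_{-i}$. Draw a floor $\bar\tau$, independently for each $i$ and $v_{-i}$, with $\Pr[\bar\tau_i(v_{-i})>a]=G_i(a)$.

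In $\A'$ the price of $i$ must be at least $\max_j\tau_{ij}$, which stochastically dominates $\bar\tau_i$. So the old bidders pay no more in $\A'$ than they pay, on average, under the floor $\bar\tau$.

A weak bidder $j$ can pay only if $\tau_{ij}>v_i$ for all $i$ and he wins his cell in every plane $\{j,j'\}$. At most one $j$ meets the second condition, and the tables are independent given $\omega$. So the weak bidders pay at most
\[c\prod_iG_i(v_i)=c\Pr[v_i<\bar\tau_i\text{ for all }i]\]
per unit weight of $\omega$. The labelling is thus worth at most the average value of its old labels together with $\bar\tau$, which is at most $\opt^c(\A)$.
\end{proof}

\subsection{Rounding}

\begin{lem}\label{lem:fold}
Fix $k$, $V$ and $\eps$. Given $\A$ and $c$, one can find in polynomial time a labelling and a floor of value at least $\rho\cdot\sdp^c(\A)-\eps\,w(\Omega)$. If $c=0$ and $k\geq3$, then $\rho$ may be replaced by $\rho_k$.
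\end{lem}
\begin{proof}
Normalize $w(\Omega)=1$. We delete some points and merge planes, leaving the lines distinct, to get an arrangement $\A^\circ$ with a constant number of planes and $\sdp^c(\A^\circ)\ge\sdp^c(\A)-\eps$. Exhaustive search then finds $\opt^c(\A^\circ)$. This is at least $\rho\cdot\sdp^c(\A^\circ)$ by Lemma~\ref{lem:weak}, and at least $\rho_k\cdot\sdp(\A^\circ)$ when $c=0$. The same labels and floor are worth at least as much in $\A$.

Choose constants $\theta\ll\eta\ll\eps$. Constants hidden in $O(\cdot)$ depend only on $k$ and $V$. Compute a relaxed solution within $\eta$ of the optimum. Let $\chi_0=1,\chi_1,\dots,\chi_{|\Sigma|-1}$ be an orthonormal basis of functions on $\Sigma$ under the uniform distribution. For $a\ge1$ put
\[m_{P,a}=\E_{\nu_P}\chi_a,\qquad u_{P,a}=\sum_s\chi_a(s)\,b_{P,s}.\]
These numbers and vectors have size $O(1)$.

Let $\Pi$ be a matrix with $d$ rows and 4-wise independent entries $\pm d^{-1/2}$. It changes the inner product of two of these vectors by a quantity of mean square $O(1/d)$. Delete a point if some inner product among the vectors of its planes, squared lengths included, changes by more than $\theta$. For a large constant $d$, some $\Pi$ in a sample space of polynomial size deletes weight at most $\eta$. This costs $O(\eta)$ in the objective.

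For the remaining planes, the data $(m_{P,a},\Pi u_{P,a})_a$ lie in a bounded region of constant dimension. Cut this region into cells of diameter $\theta$. Merge the planes that have the same pair, the same $v_{-ij}$ and the same cell, and identify each class with a representative $T$. Let $z_0$ be a unit vector orthogonal to the range of $\Pi$, and put $z_{T,a}=m_{T,a}z_0+\Pi u_{T,a}$.

It remains to give a relaxed solution for $\A^\circ$. Expand the density of $\mu_\omega$, relative to the uniform distribution, in the product basis. Keep the constant coefficient and change the others as follows:
\begin{itemize}
\item a coefficient involving one plane becomes $(1-\eta)m_{T,a}$;
\item a coefficient involving two planes becomes $(1-\eta)\langle z_{T,a},z_{T',a'}\rangle$;
\item every other coefficient is multiplied by $1-\eta$.
\end{itemize}
If $f$ is the old density, the new one is $(1-\eta)f+\eta\pm O(\theta)$. It is therefore nonnegative, and the objective changes by $O(\eta)$. The coefficients supported on the planes of a line still depend only on that line, so (S1) holds exactly.

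The new marginal of $T$ is the mixture of $\nu_T$ and the uniform distribution with weights $1-\eta$ and $\eta$. The new moments are therefore entries of the following matrix: $1-\eta$ times the Gram matrix of the vectors $z$, plus a block-diagonal matrix. The block of $z_0$ is $\eta$, and the block of $T$ is
\[
\eta I+(1-\eta)\big(\langle u_{T,a},u_{T,a'}\rangle-\langle\Pi u_{T,a},\Pi u_{T,a'}\rangle\big)_{a,a'}.
\]
This block is positive semidefinite when $|\Sigma|\theta\le\eta$. Hence (S2) holds.
\end{proof}

\subsection{The Algorithm}

Let $B_{V,m}(\phi)$ be the maximum, over $V$-auctions, of $\E[\max\{\text{payment},\,v_{(m)}\}]$. It is at least the revenue of every $V$-auction.

\begin{lem}\label{lem:core}
For every $\eps$ there is an $m$ with the following property. For every finite $V\subset[0,1]$, a polynomial-time algorithm takes a prior on $[0,1]^n$, for any $n$, and returns an auction of revenue at least $\rho\,B_{V,m}-4\eps$. For a fixed $n\ge 3$, the same holds with $\rho_n$ and $m=n+1$.
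\end{lem}
\begin{proof}
Add to $V$ all multiples of $\eps$ in $[0,1]$, which can only increase the benchmark. Write $\fl{x}$ for $x$ rounded down to $V$.

Let $k_0=2$, $k_{r+1}=\lceil(k_r+1)/\eps\rceil$ and $m=k_{\lceil1/\eps\rceil}+1$. Add dummy bidders so that $n\ge m$. By telescoping, some consecutive terms $k<k'<m$ of this sequence satisfy
\begin{equation}\label{eq:close}
\E[v_{(k+1)}-v_{(k'+1)}]\le\eps.
\end{equation}

For $c\in V$, define an arrangement $\A_c$ as follows. Its points are the profiles with $\fl{v_{(k+1)}}=c$, weighted by their probabilities. Its $k$ bidders are the members of the set $T$ of the $k$ highest bidders, listed by index, with their values rounded down. Its lines are $(i,T,v_{-i})$ and its planes are $(\{i,j\},T,v_{-ij})$, where the names use the exact values of all $n$ bidders.

Take any $V$-auction and raise its prices on the lines of $\A_c$ to $p_i=\max\{t_i,c\}$. These offers do not cross, so by Lemma~\ref{lem:stair} some labelling permits them all. At each profile, both the payment and $v_{(m)}$ are at most
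\[c+\eps+\sum_{i\in T}(p_i-c)\mathbf 1[v_i\ge p_i],\]
because a winner outside $T$ pays at most $v_{(k+1)}\le c+\eps$. Hence $\sum_c\sdp^c(\A_c)\ge B_{V,m}-\eps$.

Apply Lemma~\ref{lem:fold} to every $\A_c$. We obtain floors $\tau^c$ and optimal prices $p_\ell$ of total value at least $\rho B_{V,m}-2\eps$. For each $a\in[k']$ we now define an auction. Given the bids, let $U$ be the set of the $k'$ highest bidders, and let the \emph{pivot} $j$ be its $a$-th member by index. Ignoring $j$, let $S$ be the set of the $k$ highest bidders, and let $c$ be the next highest bid, rounded down.
\begin{enumerate}
\item If $\fl{v_i}<\tau^c_i(\fl{v_{S\setminus i}})$ for every $i\in S$, the pivot wins.
\item Otherwise, suppose the pivot is not among the $k+1$ highest bidders, so that $S=T$. Then $i\in T$ wins if her line $\ell$ belongs to $\A_c$ and $v_i\ge p_\ell$.
\end{enumerate}
In all other cases the item is not sold.

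Two winners under the second rule would share a plane, and its staircase excludes this. The allocation is also monotone. If the pivot raises his bid, then $U,j,S,c$ and the test in the first rule are unchanged. If a winner $i\in T$ raises hers, then $U,j,T,c$ and her line are unchanged, and the first rule still fails because $p_\ell$ is at least her floor.

Nobody outside $U$ ever wins, and a bidder who stays in $U$ cannot change the pivot. So the pivot's threshold is at least $v_{(k'+1)}$, and the threshold of a winner $i\in T$ is at least $p_\ell$.

For a uniform $a$, the pivot is among the $k+1$ highest bidders with probability $(k+1)/k'\le\eps$. When he is not, the auction collects the contribution of the profile to the value in $\A_c$, less at most $v_{(k+1)}-v_{(k'+1)}$. That contribution is at most one. By~\eqref{eq:close}, the best $a$ therefore yields revenue at least $\rho B_{V,m}-4\eps$.

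For fixed $n$, use a single arrangement with all $n$ bidders and $c=0$, and no pivot.
\end{proof}

\section{Many Bidders: The General Case}

\subsection{Unbounded values and bid increments}

We reduce to the bounded case by the shifting technique~\cite{HM}.

\begin{thm}\label{thm:grid}
For all rational $\eps,\delta>0$, a polynomial-time algorithm finds, for every prior $\phi$, an auction of revenue at least $(\rho-\eps)\OPT_\delta(\phi)$. For a fixed number $n\ge3$ of bidders, $\rho$ may be replaced by $\rho_n$.
\end{thm}
\begin{proof}
Let $\gamma=1+\delta$. Choose integers $l$ and $L\ge(2l+1)/\eps$ so that $G=\gamma^l$ and $H=\gamma^L$ exceed $1/\eps$. Given a shift $r\in\{0,\dots,L-1\}$, cut the positive reals into \emph{windows} $[b,Hb)$ with $b\in\gamma^rH^{\mathbb Z}$.

Consider a line $\ell=(i,v_{-i})$ through the support. Let $[b,Hb)$ be the window of $\max_{j\ne i}v_j$, and let $A=\{i\}\cup\{j\neq i:v_j\ge b\}$. We say that $\ell$ belongs to the \emph{piece} $\pi=(b,A,v_{-A})$. Let $K_\ell$ be the best revenue obtainable on $\ell$ from a price of at least $Hb$. Only the highest bidder can afford such a price, so $\sum_\ell K_\ell\le\OPT$.

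Each piece carries a measure $\phi_\pi$ on the bids of $A$. Profiles that agree with $v_{-A}$ and have all of $v_A$ in the window keep their probability. In addition, each line $\ell$ of the piece gets an \emph{artificial} point, with $v_i=H^2b$ and mass $K_\ell/(H^2b)$.

\emph{Splitting loses little.} Take an optimal auction for $\OPT_\delta$. On a line with price $t$, use the price $\max\{t,b\}$ in $\phi_\pi$ if $t<Hb$, and the price $H^2b$ otherwise. Use $\infty$ whenever another bidder bids $H^2b$. This is an auction for $\phi_\pi$. It retains the revenue of every sale, except those with $t<Hb$ and $v_i\notin[b,Hb)$. In each such sale, $t$ and $v_{(1)}$ lie in different windows.

If $v_{(1)}\le G^2t$, this happens for at most an $\eps$ fraction of the shifts. The sales with $v_{(1)}>G^2t$ fall into three groups, each worth at most $\OPT/G$.
\begin{itemize}
\item Sales with $t\le v_{(2)}/G$. Compare with the second-price auction.
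\item Other sales to the highest bidder. Compare with the auction that multiplies all prices by $G$.
\item The remaining sales, which have $t\le v_{(2)}<v_{(1)}/G$. Compare with the auction that asks each bidder for $G$ times the highest other bid.
\end{itemize}
So for some shift, $\sum_\pi\OPT_\delta(\phi_\pi)\ge\OPT_\delta(\phi)-4\eps\,\OPT$.

\emph{Combining loses little.} Take any auction for each piece. On a line where it charges $t<Hb$, charge $\max\{t,b\}$. On the other lines of the piece, charge a price that attains $K_\ell$. Every winner then lies in a window at least as high as that of every other bid. Two winners would thus lie in the same window, be charged less than $Hb$, and both win in the same piece, which is impossible. We lose only the payments below $Hb$ made at artificial points. These total at most $\sum_\ell K_\ell/H\le\eps\,\OPT$.

\emph{Solving the pieces.} Divide the values of $\phi_\pi$ by $H^2b$. The relevant prices are now the finitely many powers of $\gamma$ in $[H^{-2},1]$, so Lemma~\ref{lem:core} applies. If it is run with additive error $\eps'$, the total error is
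\[\eps'\sum_\pi H^2b\cdot\mathrm{mass}(\phi_\pi)\le\eps'\Big(H^2\,\E[v_{(2)}]+\sum_\ell K_\ell\Big)\le\eps'(H^2+1)\OPT.\]
Taking $\eps'=\eps/(H^2+1)$ and trying every shift gives revenue at least $\rho\,\OPT_\delta-6\eps\,\OPT$. The better of this auction and the lookahead auction earns at least $\rho\,\OPT_\delta/(1+12\eps)$. Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Perturbed priors}

We next show that, after a random perturbation, a fixed grid is enough to describe the unrestricted optimum. Call $S\subseteq[0,1)^2$ \emph{closed} if it is preserved by moving right and by moving down.

\begin{lem}\label{lem:plane}
For all $\sigma,\eta>0$ there is an integer $N$, which may be taken arbitrarily large, with the following property. Take a random $\sigma$-perturbation of any two-bidder prior. With probability at least $1-\eta$, every closed set $S$ differs on mass at most $\eta$ from some closed union $S'$ of cells of the $N\times N$ grid.
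\end{lem}
\begin{proof}
Let $J=\lceil6/\eta\rceil$ and $h_0=2$. For $r<J$, choose an integer $D_r$ large in terms of $h_r$, and then $h_{r+1}$ small in terms of $D_r$. Let $N$ be a large common multiple of the $D_r$.

The \emph{weight} of an abscissa or an ordinate is the mass of the points that have it. For some $r<J$, the points having a coordinate of weight in $[h_{r+1},h_r)$ have total mass at most $\eta/3$. We ignore these points. Write $D=D_r$. Call a coordinate \emph{heavy} if its weight is at least $h_r$, and \emph{light} if its weight is below $h_{r+1}$. Each axis has at most $1/h_r$ heavy coordinates.

With probability at least $1-\eta$, all of the following hold.
\begin{enumerate}
\item No row or column of the $N\times N$ grid contains two heavy coordinates.
\item Each column of the $D\times D$ grid holds mass at most $2/(\sigma D)$ of points with a light abscissa, and likewise for rows.
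\item Each cell of the $D\times D$ grid holds mass at most $2/(\sigma D)^2$ of points with two light coordinates.
\end{enumerate}
The first statement follows from a union bound. In the other two, each mass has expectation at most half the stated bound and variance at most $2h_{r+1}$, since points that share no coordinate move independently. Chebyshev's inequality and a union bound then apply.

Pick a representative coordinate in each row and column of the fine grid, taking the heavy one if there is one. Put a cell in $S'$ if its representative point is in $S$. Then $S'$ is closed.

A point with two heavy coordinates is its own representative. A point with a heavy ordinate $y$ and a light abscissa can be misclassified only in the one coarse column where membership in $S$ changes along $y$. These points and their mirror images have mass at most $4/(\sigma Dh_r)$.

A point with two light coordinates can be misclassified only if its coarse cell meets both $S$ and its complement. Each northwest--southeast diagonal contains at most one such cell, so these points have mass at most $4/(\sigma^2D)$. For large $D$ the two bounds add up to at most $2\eta/3$.
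\end{proof}

\begin{lem}\label{lem:smooth}
For all $m$ and $0<\eps<\sigma$ there is a finite $V$ with the following property. For every prior, with any number of bidders, its random $\sigma$-perturbation $\tilde\phi$ satisfies $\E\,\OPT(\tilde\phi)\le\E\,B_{V,m}(\tilde\phi)+5\eps$.
\end{lem}
\begin{proof}
Choose $K$ so that, with probability at least $1-\eps$, at least $m+2$ out of $K$ independent uniform samples from $[0,\sigma]$ exceed $\sigma-\eps$. The \emph{insiders} of a profile are its $K$ highest bidders before the perturbation, or all bidders if $n\le K$. From now on $v$ denotes perturbed values. Call a profile \emph{typical} if every bidder who is not an insider has value at most $v_{(m+2)}+\eps$. The profiles that are not typical have expected mass at most $\eps$.

For each plane $(\{i,j\},v_{-ij})$, restrict the prior to those profiles of the plane in which both $i$ and $j$ are insiders. These restrictions do not depend on the perturbation, and their masses add up to at most $K^2$. Apply Lemma~\ref{lem:plane} to each of them, after normalizing, with $\eta=\eps/K^2$ and $N\ge1/\eps$. Let $V$ consist of the multiples of $1/N$ in $[0,1]$.

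Take an optimal auction for $\tilde\phi$. In each plane, as in Lemma~\ref{lem:stair}, some closed set $S$ contains the profiles won by $i$ and none of those won by $j$. Discard the profiles of the restriction on which $S$ and $S'$ differ. If the conclusion of Lemma~\ref{lem:plane} fails for this plane, discard the whole restriction. Also discard every profile that is not typical. The expected discarded mass is at most $3\eps$.

Call a remaining profile \emph{kept} if it has a winner whose value exceeds $v_{(m)}+2\eps$. On each line of each bidder $i$, charge the least $\fl{v_i}$ among the kept profiles of that line won by $i$, or $\infty$ if there are none.

Suppose two of these offers cross. Then there are kept profiles $v$ and $v'$ in a common plane, won by $i$ and $j$ respectively, with $\fl{v_i}\le v'_i$ and $\fl{v'_j}\le v_j$. Since $v$ and $v'$ differ in only two coordinates,
\[v_j\ge v'_j-\eps>v'_{(m)}+\eps\ge v_{(m+2)}+\eps.\]
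So $j$ is an insider of $v$, and so is the winner $i$. By symmetry both are insiders of $v'$. Hence the cell of $v$ lies in $S'$ and the cell of $v'$ does not. But the cell of $v'$ lies weakly to the right of, and weakly below, the cell of $v$. This is a contradiction.

We therefore have a $V$-auction. At a kept profile it collects the optimal payment less at most $\eps$. At any other profile that was not discarded, the optimal payment is at most $v_{(m)}+2\eps$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:smooth}
For all $\eps>0$ and $0<\sigma\le1/2$ there is a polynomial-time algorithm with the following guarantee. Let $\phi$ be any prior on $(0,1/2]^n$, for any $n$, and let $\tilde\phi$ be its random $\sigma$-perturbation. On input $\tilde\phi$, the algorithm returns an auction whose revenue has expectation at least $(\rho-\eps)\,\E\,\OPT(\tilde\phi)$. For a fixed $n\ge3$, $\rho$ may be replaced by $\rho_n$.
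\end{thm}
\begin{proof}
Let $\eps'=\eps\sigma/36$. Take $m$ from Lemma~\ref{lem:core} and then $V$ from Lemma~\ref{lem:smooth}, both with error $\eps'$. The expected revenue is at least $\rho\,\E\,\OPT(\tilde\phi)-9\eps'$. Offering one bidder the price $\sigma/2$ shows that $\E\,\OPT(\tilde\phi)\ge\sigma/4$, so $9\eps'\le\eps\,\E\,\OPT(\tilde\phi)$.
\end{proof}

\section{Hardness}

The reduction has two steps, from Unique Games to arrangements and from arrangements to priors. In this section all arrangements have total weight one.

\subsection{Hard arrangements}

A unique game consists of a distribution on the edges $(u,x)$ of a bipartite graph, and a permutation $\pi_{ux}$ of $[R]$ for each edge. Its value is the maximum, over assignments $L$ of elements of $[R]$ to the vertices, of $\Pr[\pi_{ux}(L(u))=L(x)]$. The Unique Games Conjecture~\cite{Khot} states that for each $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$. We call a problem \emph{Unique-Games-hard} if, for some $\zeta>0$ and every $R$, this gap problem reduces to it.

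We use the invariance principle in the following form~\cite{MOO,Mos,IM}. The \emph{influence} of a coordinate on a function is the expected variance of the function in that coordinate.

\begin{thm}[Invariance]\label{thm:inv}
Fix a finite probability space $(X,\mu)$, a vector $f$ of mean-zero functions on it, a Lipschitz function $\Psi:\mathbb R^h\to\mathbb R$, and $\eta>0$. There is a $\beta>0$ such that the following holds for every $R$. Let $Q$ be a vector of $h$ polynomials in $R$ blocks of variables, where each monomial has degree at most one in each block. Suppose that each component of $Q(f(y_1),\dots,f(y_R))$, as a function on $(X^R,\mu^R)$, has variance at most $1$, influences at most $\beta$, and variance at most $(1-\eta)^{2d}$ above each degree $d$. Then $\E\Psi(Q)$ changes by at most $\eta$ when the $f(y_r)$ are replaced by independent centered Gaussian vectors with the same covariance.
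\end{thm}

\begin{lem}\label{lem:ug}
For every arrangement $\A$ and every $\eps>0$ there is a $\zeta>0$ with the following property. For each $R$, a polynomial-time reduction maps unique games to arrangements $\B$ with the same bidders and levels as $\A$. If the game has value at least $1-\zeta$, then $\opt(\B)\ge\sdp(\A)-\eps$. If it has value at most $\zeta$, then $\opt(\B)\le\opt(\A)+\eps$.
\end{lem}
\begin{proof}
Choose $\eta\ll\eps$ and fix a rational relaxed solution within $\eta$ of the optimum. A point of $\B$ is sampled as follows.
\begin{enumerate}
\item Draw a point $\omega$ of $\A$ and a left vertex $u$. For each plane $P$ of $\omega$, draw an independent neighbor $x_P$ of $u$.
\item Draw $R$ independent labellings from $\mu_\omega$. This gives a string $y_P\in\Sigma^R$ for each plane $P$.
\item Independently resample each letter of each $y_P$ from $\nu_P$ with probability $\eta$. Move position $r$ to position $\pi_{ux_P}(r)$, and call the result $z_P$.
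\end{enumerate}
The new point has the values of $\omega$. Its planes are the triples $(P,x_P,z_P)$. Its $i$-th line is $\ell_i(\omega)$ together with the new planes of all pairs that contain $i$.

By (S1), these new planes are independent of $\omega$ given $\ell_i(\omega)$. So the law of $v_i$ on the new line is the same as on the old one. By~\eqref{eq:phi}, the value of a labelling of $\B$ is the expectation of $\Phi_\omega$ applied to the labels of the new planes.

Given an assignment $L$ of value $1-\zeta$, label $(P,x,z)$ by the letter $z(L(x))$. Except with probability $k^2(\eta+\zeta)$, the labels at a point form the $L(u)$-th sample from $\mu_\omega$. This proves the first claim.

For the second claim, take any labelling of $\B$. Let $F_{P,x}(z)$ be the distribution of the label of $(P,x,z')$, where $z'$ is obtained from $z$ by the resampling above. Let $F_{P,u}(y)$ be the average of $F_{P,x}$ over the neighbors $x$ of $u$, with $y$ permuted accordingly. The value of the labelling is
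\[\E\,\Phi_\omega\big((F_{P,u}(y_P))_P\big),\]
where $\Phi_\omega$ is extended multilinearly to distributions on $\Sigma$. Extend it further to a Lipschitz function by first projecting each argument onto the simplex. Let $\beta$ be small enough for Theorem~\ref{thm:inv} at every $\omega$.

Sum influences over the components of each function. Because of the resampling, the influences of $F_{P,x}$ add up to at most $1/\eta$. So if $\A$ has $C$ planes, each $x$ has a list of at most $2C/(\eta\beta)$ coordinates with influence at least $\beta/2$ on some $F_{P,x}$.

Call $u$ \emph{influential} if some $F_{P,u}$ has a coordinate $r$ of influence above $\beta$. In that case, by convexity, $\pi_{ux}(r)$ is on the list of at least a $\beta/2$ fraction of the neighbors $x$. Assign $r$ to $u$, and a random member of its list to each $x$. This shows that $u$ is influential with probability at most $4C\zeta/(\eta\beta^2)$, which is at most $\eta$ for small $\zeta$.

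Now fix a $u$ that is not influential. Write each $F_{P,u}$ as a polynomial in the variables $\mathbf 1[y(r)=s]-\nu_P(s)$. Substitute $\langle g_r,b_{P,s}\rangle$ for these variables, where $g_1,\dots,g_R$ are independent standard Gaussian vectors. Project the result onto the simplex and sample a label from it, independently for each $P$. This is a random labelling of $\A$, so its expected value is at most $\opt(\A)$. By (S2) and Theorem~\ref{thm:inv}, that expected value is within $\eta$ of the value of our labelling conditioned on $u$. Hence $\opt(\B)\le\opt(\A)+(k+1)\eta$.
\end{proof}

\subsection{The construction}

In a prior, the staircase of $\{i,j\}$ may depend on all the other bids. We need those bids to reveal the name of the plane and nothing else of use.

Fix $k\ge3$. Let $q$ be a power of two, let $Q=q^{2^{k+1}}$, and let $\tr:\F_Q\to\F_q$ be the trace. A \emph{sharing} of $a\in\F_q$ among $h\le k$ holders is a uniform vector $\xi\in(\F_Q^*)^h$ conditioned on $\tr(\xi_1\cdots\xi_h)=a$. Any $h-1$ of the shares are uniform, whatever $a$ is. A \emph{cylinder intersection} is an intersection of sets, each of which ignores some coordinate.

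\begin{lem}\label{lem:cyl}
A cylinder intersection in $(\F_Q^*)^h$ has the same probability, up to $O_k(1/q)$, under a sharing of any $a$ as under the uniform distribution.
\end{lem}
\begin{proof}
The case $h=1$ is trivial. For $h\ge2$, the set $C$ is also a cylinder intersection in $\F_Q^h$, and we take probabilities in that space. Let $\psi$ be a nontrivial additive character of $\F_Q$. As in~\cite{BNS}, $h$ applications of Cauchy--Schwarz give
\[
\big|\E[\mathbf 1_C(\xi)\,\psi(\xi_1\cdots\xi_h)]\big|^{2^h}\le\E\,\psi\Big(\prod_l(\xi_l-\xi'_l)\Big)\le h/Q,
\]
where $\xi'$ is an independent copy of $\xi$. Expanding the condition on the trace in characters, we get
\[\Pr[\xi\in C\text{ and }\tr(\xi_1\cdots\xi_h)=a]=\Pr[C]/q\pm2/q^2.\]
Divide this by the same estimate for $C=(\F_Q^*)^h$.
\end{proof}

\begin{lem}\label{lem:real}
Fix $k\ge3$, $V\subset[0,1/4]$ and $\eps>0$. There are $\delta,\sigma>0$ and a polynomial-time reduction from $k$-bidder arrangements $\B$ to $k$-bidder priors $\phi$ with the following property. Every $\sigma$-perturbation $\tilde\phi$ of $\phi$, including $\phi$ itself, satisfies
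\[\opt(\B)\le\OPT_\delta(\tilde\phi)\le\OPT(\tilde\phi)\le\opt(\B)+\eps.\]
\end{lem}
\begin{proof}
Encode the names of lines and planes as elements of $\F_q$, where $q$ is polynomial in the size of $\B$ and exceeds a large constant. To sample from $\phi$, first draw a point $\omega$, with levels $v$. Then do the following independently.
\begin{itemize}
\item For each pair $\{i,j\}$, share $P_{ij}(\omega)$ among the bidders other than $i$ and $j$.
\item For each $i$, share $\ell_i(\omega)$ among the bidders other than $i$.
\item Give each bidder a uniform \emph{sublevel} $r_i\in[M]$, for a large constant $M$.
\end{itemize}
The value of bidder $i$ is $v_i+\kappa(r_i+\theta_i)$, where $\theta_i\in[0,1/2)$ is an injective encoding of her shares. The constant $\kappa$ is so small that $\kappa(M+1)$ is less than $1/M$ and less than the gap between any two levels. The support has polynomial size.

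Put $\delta=\sigma=\kappa/4$. After any perturbation, the value of bidder $i$ lies in $[v_i+\kappa r_i,\,v_i+\kappa(r_i+1))$ and still determines her level, sublevel and shares.

The bids other than that of $i$ reveal $\ell_i$, and they miss a share of every name that $\ell_i$ does not determine. Given these bids, $v_i$ is therefore distributed as it is on the line $\ell_i$, and $r_i$ is uniform and independent of $v_i$.

\emph{From labellings to auctions.} Given a labelling, let $p$ be the best permitted price on $\ell_i$. Charge a power of $1+\delta$ in $(p,p+\kappa]$. It is accepted exactly when $v_i\ge p$. On lines that miss the support, charge $\infty$. Two winners $i,j$, at any bid vector, would decode the same plane $P_{ij}$ from the other bids, and its staircase excludes this. So we have an auction, and its revenue is at least the value of the labelling.

\emph{From auctions to staircases.} Take any auction for $\tilde\phi$. If the price of $i$ on some line is $t$, let $p(r_i)$ be the least $a\in V$ with $a+\kappa r_i\ge t$, or $\infty$ if there is none. If she wins, then either $v_i\ge p(r_i)$, or $t$ lies inside the interval of her level and sublevel. The second alternative is possible for at most one value of $r_i$. Also $t\le p(r_i)+1/M$. So her expected payment on this line is at most
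\begin{equation}\label{eq:pay}
\E_{r_i}\big[p(r_i)\Pr[v_i\ge p(r_i)\mid\ell_i]\big]+2/M.
\end{equation}

Now fix all the sublevels $r$, and fix the bids of everyone except $i$ and $j$. Consider the offers $(p(r_i),v_j)$ made to $i$ on the lines through the support where $j$ has sublevel $r_j$, and the corresponding offers to $j$. If two of them crossed, both bidders would win at the intersection of the two lines. By Lemma~\ref{lem:stair}, some staircase permits all of them. For fixed $r$, this staircase is a function of $P_{ij}$ and of the shares held outside $\{i,j\}$.

By~\eqref{eq:pay}, the revenue is at most $2k/M$ plus the value of the following game, for the best fixed $r$. Each pair $e$ sees $P_e(\omega)$ and the shares held outside $e$, and chooses a staircase. The payoff is $\Phi_\omega$. We take $M\ge4k/\eps$. It remains to show that the game has value at most $\opt(\B)+\eps/2$.

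\emph{Removing the shares.} We replace the sharings, one at a time, by uniform vectors that are independent of everything else. At the end the shares are just common randomness. Fixing them gives a labelling of $\B$, so the final game has value $\opt(\B)$.

Consider one step. Let $\xi$ be the sharing of the name $a$ of the plane of a pair $e$. Every other pair contains a holder of $\xi$, and so misses one of its coordinates. Fix optimal strategies for those pairs. Let $W$ consist of $\omega$ and the other sharings, and let $I$ be the part of $W$ that $e$ sees. Since $I$ includes $a$, the variables $W$ and $\xi$ are independent given $I$, both before and after the replacement. With a best response by $e$, the payoff given $I$ and $\xi$ is
\[G_I(\xi)=\max_{s\in\Sigma}\ \E_{W\mid I}\,\Phi_\omega\big(s,\ \text{the other pairs' choices on }(W,\xi)\big).\]

Replace the expectation by the average over $T$ independent samples of $W$ given $I$, and call the result $\hat G(\xi)$. For every $\xi$ we have $\E|\hat G(\xi)-G_I(\xi)|\le k|\Sigma|/\sqrt T$. Once the samples are fixed, $\hat G(\xi)$ is determined by at most $k^2T$ staircases, each a function of $\xi$ that ignores some coordinate. So $\hat G$ is constant on each part of a partition into at most $|\Sigma|^{k^2T}$ cylinder intersections. By Lemma~\ref{lem:cyl}, making $\xi$ uniform lowers the value of the game by at most
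\[2k|\Sigma|/\sqrt T+O_k\big(|\Sigma|^{k^2T}/q\big).\]

If $\xi$ shares the name $a$ of a line, then every pair misses a coordinate of $\xi$. The same argument applies, with $I=a$ and no maximum over $s$. There are at most $k^2$ steps in all. Choosing first $T$ and then $q$ large makes the total loss at most $\eps/2$.
\end{proof}

\begin{thm}\label{thm:hard}
For every $n\ge3$ and $\eps>0$ there are $\delta,\sigma,Z>0$ such that it is Unique-Games-hard to distinguish between $n$-bidder priors $\phi$ of the following two kinds.
\begin{itemize}
\item Every $\sigma$-perturbation of $\phi$, including $\phi$ itself, has $\OPT_\delta\ge Z$.
\item Every $\sigma$-perturbation of $\phi$, including $\phi$ itself, has $\OPT\le(\rho_n+\eps)Z$.
\end{itemize}
In particular, approximating the optimal deterministic auction within $\rho+\eps$ is Unique-Games-hard, and the constants in Theorems~\ref{thm:grid} and~\ref{thm:smooth} are best possible as $\delta,\sigma\to0$.
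\end{thm}
\begin{proof}
Take an $n$-bidder arrangement with $\opt(\A)\le(\rho_n+\eps/2)\,\sdp(\A)$, and scale its levels into $[0,1/4]$. Apply Lemmas~\ref{lem:ug} and~\ref{lem:real} with an error $\eps'\ll\eps\cdot\sdp(\A)$, and put $Z=\sdp(\A)-\eps'$. For the last statement, choose $n$ with $\rho_n$ close to $\rho$.
\end{proof}

Theorem~\ref{thm:hard} turns every finite integrality gap into a hardness result, and Lemma~\ref{lem:weak} makes such gaps easy to find. As an illustration, a single bidder with the distribution of~\cite{DU} gives the following estimate.

\begin{prop}\label{prop:e}
$\rho\le e/(e+1)$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:weak} with $k=1$ and $c=1$. Rescaling the levels and approximating by rationals do not affect the argument. Let $z=e/(e-1)$, and let $X\geq z$ and $h\in[z,\infty]$ be independent, with
\[\Pr[X\ge t]=\frac zt,\qquad\Pr[h\ge t]=\frac{(z-1)t}{z(t-1)}\qquad(t\ge z).\]
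Round both down to a finite set of levels that contains $z$. The bidder's value is $\min\{X,h\}$, and her line is $h$.

On the line $h$, every level between $z$ and $h$ is a price that earns $z$. A floor at a level $\tau\ge z$ is therefore worth
\[z\Pr[h\ge\tau]+1-\frac z\tau\Pr[h\ge\tau]=z.\]
No other floor does better, so $\opt^c=z$. The price $h$ gives $\sdp^c\ge1+z-\E[z/h]$. As the levels fill out $[z,\infty)$,
\[\E[z/h]\to(z-1)\int_z^\infty\frac{dt}{t(t-1)^2}=2-z.\]
Hence $\rho\le z/(2z-1)=e/(e+1)$.
\end{proof}

\section{Discussion and Open Problems}

For perturbed priors and for fixed bid increments, the approximability of optimal deterministic auctions now reduces to a question with no computation in it: the value of $\rho$. Any lower bound on $\rho$, however nonconstructive, is automatically a guarantee for our algorithms. Any finite gap example is a hardness result. We do not know whether $\rho=e/(e+1)$. We do not even know that $\rho$ is computable, because its definition ranges over all sets of levels.

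The other open problem is to remove the perturbation from Theorem~\ref{thm:smooth}. On an unperturbed prior, an optimal auction may thread a staircase between many values that are extremely close together, and no fixed grid can follow it. Theorem~\ref{thm:hard} shows that the threshold for such priors is at most $\rho$. Theorem~\ref{thm:smooth} shows that any additional hardness would have to come from instances that do not survive small random noise. Finally, the constants hidden in our running times are enormous, and an explicit rounding scheme would be of interest even for three bidders.

\end{document}
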